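# Exact scaling law for the discretized Deffuant model on scale-free networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $N$ agents with $Q$ discrete opinions, simulations by Stauffer, Sousa and Schulze suggested that the number of surviving opinions scales as $Qf(Q/N)$. We prove this law with $f(x)=1-e^{-1/x}$ and show that it holds if and only if the network has $o(N^2)$ linked pairs. On Barabási-Albert networks the dynamics removes only a Poisson number of opinions, with an explicit mean, for all $Q\ge N^{7/16+\varepsilon}$. The main step is a proof that a hub traps itself even when its neighbours offer every opinion. For all $N$ and $Q$ and on every network, the law holds on average within a factor of three.

## 1 Introduction

Bounded confidence models (Deffuant 2000) ask how many opinions remain when people listen only to those who nearly agree with them. Stauffer, Sousa and Schulze (Stauffer 2004) placed $N$ agents with $Q$ discrete opinions on a Barabási-Albert (BA) network (Albert 2002) and let only adjacent opinions convince each other. They fitted the number $S$ of surviving opinions by
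$$S=(Q-1)f(Q/N),\qquad f(x\to0)=1,\qquad f(x\to\infty)\simeq 1/x, \tag{1}$$
with no formula for $f$ between the two limits. Later simulations studied the same quantity in related models (Fortunato 2004; Rodrigues 2005; Stauffer 2005).

The update rule is also known as the constrained voter model (Vazquez 2003). Exact results exist for three opinions when everybody is connected (Vazquez 2004), for one-dimensional chains (Lanchier 2010; Lanchier 2013), and for lower bounds on the probability of consensus on finite graphs (Lanchier 2013; Hardin 2019). General opinion graphs are studied in (Berenbrink 2026), which we have seen only in part. We know of no earlier derivation of (1).

The present work has two aims. The first is to find $f$ and the networks on which it applies, and to bound $S$ on all others; this is done in section 2. The second is to follow $S$ on BA networks far into the region $Q\ll N$. Well below $Q=\sqrt N$ the largest hubs have neighbours of every opinion, and nothing in the initial state stops them from moving through the whole opinion range. Section 3 shows that their own dynamics stops them, and section 4 deduces the distribution of $S$ from this. An appendix contains two calculations. No simulations are used.

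## 2 Basic model and scaling

Each of $N$ agents starts with an independent, uniformly random opinion from $1,\dots,Q$. A link is *active* if the opinions at its ends differ by exactly one. At each step a link is selected. If it is active, a *discussion* takes place: a fair coin decides which of the two agents adopts the opinion of the other.

In this section the network is arbitrary. The order of selection may depend on the past, but not on the coming coin, and it must keep returning to every link. This covers regular sweeps as well as *random updating*, in which all links are equally likely at each step.

Let $n_k$ be the number of agents holding opinion $k$. Let $S_0$ be the number of different opinions at the start, and $S$ the number left when no link is active. With brackets denoting averages,
$$\langle S_0\rangle=Q\,[1-(1-1/Q)^N].$$
A lost opinion never returns, so a run that is stopped early gives a value between $S$ and $S_0$. "With high probability" means with probability tending to one as $N\to\infty$. The letters $c$ and $C$ denote positive constants.

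Let $T_r$ count the ordered lists of $r$ agents, repetitions allowed, whose opinions form a set of consecutive integers.

**Lemma 1.**

(a) The numbers $n_k$, and the products $n_jn_k$ with $|j-k|\ge2$, are martingales.

(b) At any time, the expected number of future discussions between opinions $k$ and $k+1$ is at most $n_kn_{k+1}$. In particular the process ends.

(c) $T_r$ is a supermartingale, and initially $\langle T_r\rangle\le Q\,[r(r+N/Q)]^r$.

The martingale $n_k$ is used in (Lanchier 2013). The product $n_kn_{k+1}$ appears in the study of the inclusion process (Cao 2014), which is the counterpart of the fully connected case.

*Proof.* A discussion between $k$ and $k+1$ changes $(n_k,n_{k+1})$ by $(1,-1)$ or $(-1,1)$ with equal probability. This preserves the mean of $n_j$ and of any product of two different counts, except $n_kn_{k+1}$, whose mean falls by one. That gives (a) and (b).

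For (c), let the two agents be $u$ and $v$. Lists containing neither are unaffected. A list containing both can only lose one of the opinions $k,k+1$ while keeping the other. If its new set of opinions is consecutive, so was the old one, and its contribution cannot increase. Pair each list containing only $u$ with the list in which $v$ replaces $u$ throughout. If their contributions are $g$ and $g'$, the sum becomes $2g$ or $2g'$ with equal probability. Hence $T_r$ is a supermartingale.

To bound its initial mean, choose the lowest opinion of the list ($Q$ ways) and the opinions of its entries (at most $r^r$ ways). Each entry either repeats an earlier agent (at most $r$ ways) or is a new agent with the prescribed opinion (at most $N/Q$ ways on average). ∎

**Theorem 1.** On every network, for $Q\ge3$,
$$\frac Q3\,[1-(1-3/Q)^N]\ \le\ \langle S\rangle\ \le\ Q\,[1-(1-1/Q)^N]. \tag{2}$$
For any positive integers $r$ and $b$, the probability that some opinion ever has $b$ or more holders is at most $Q\,[r(r+N/Q)/b]^r$.

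*Proof.* The upper bound is $S\le S_0$. Put $m_k=n_{k-1}+n_k+n_{k+1}$. By Lemma 1(a),
$$n_km_k=n_k\Big(N-\sum_{|j-k|\ge2}n_j\Big)$$
is a martingale, and it is at least $n_k^2$. Given the initial state, the final $n_k$ therefore has mean $n_k(0)$ and second moment at most $n_k(0)m_k(0)$. By the Cauchy-Schwarz inequality, an opinion that is present survives with probability at least $n_k(0)/m_k(0)$. This ratio has the form of the Caro-Wei bound for independent sets (Alon 2016).

Count the ratio as zero when $m_k(0)=0$. Its average over initial states is $[1-(1-t/Q)^N]/t$, with $t=3$ for interior opinions and $t=2$ for the two extreme ones. This expression decreases with $t$, and summing over $k$ gives (2).

The last statement follows from $T_r\ge n_k^r$, Lemma 1(c) and the maximal inequality for nonnegative supermartingales. ∎

The two sides of (2) differ by at most a factor of three, and both have the large-$x$ behaviour of (1). Taking $b=N\ge Q^2$ and $r=\lfloor Q/6\rfloor$ shows that complete consensus has probability at most $Q\,3^{-\lfloor Q/6\rfloor}$ on any network.

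The next theorem decides when the upper bound in (2) is the true answer.

**Theorem 2.** If the network has $E$ linked pairs and $Q>4$, then
$$\frac{2E(Q-1)}{Q^2}\Big(1-\frac4Q\Big)^{N-2}\le\langle S_0-S\rangle\le\frac{4E}{Q}\Big(1-\frac1Q\Big)^{-(N-2)}. \tag{3}$$
If $N\to\infty$ and $Q/N\to x\in(0,\infty)$, then $S/Q$ converges in probability to
$$f(x)=1-e^{-1/x} \tag{4}$$
if and only if $E/N^2\to0$.

*Proof.* A given pair is initially active with probability $2(Q-1)/Q^2$. Suppose its opinions are $k$ and $k+1$, and that no other agent holds an opinion from $k-1$ to $k+2$. Then exactly one of the two opinions is lost. Different such pairs lose different opinions, which gives the lower bound.

For the upper bound, split the initially occupied opinions into maximal intervals. No agent ever leaves its interval, and an interval without an initially active link never changes. Thus $S_0-S$ is at most the sum, over the initially active pairs, of the lengths of their intervals.

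Fix such a pair. The other $N-2$ agents leave a given opinion empty with probability $z=(1-1/Q)^{N-2}$. Occupation numbers are negatively associated (Dubhashi 1998), so $i$ given opinions are all occupied with probability at most $(1-z)^i$. The mean length of the interval is therefore at most $2+2\sum_{i\ge1}(1-z)^i=2/z$. This proves (3).

Negative association also gives $\operatorname{Var}S_0\le Q$, so $S_0/Q\to1-e^{-1/x}$ in probability. By (3), the mean of the bounded nonnegative variable $(S_0-S)/Q$ lies between two positive constants times $E/N^2$. ∎

Thus (4) is the scaling function of (1). It is the same for every $m$, for the triad networks of (Holme 2002) at any triad probability, and for regular or random updating. This explains why changing the network made so little difference in (Stauffer 2004).

## 3 Hubs

The upper bound in (3) grows like $e^{N/Q}$ and soon becomes useless when $Q\ll N$. To go further we need to know how far the opinion of a highly connected agent can travel. We first treat a star: one centre, joined by single links to any number of leaves.

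**Theorem 3.** Consider a star with random updating and arbitrary initial opinions. Let $b\ge2$, and let $\zeta$ be the first time that some opinion has more than $b$ holders. The probability that the centre gets $W$ or more units away from its initial opinion before $\zeta$ is at most
$$C\exp\Big(-\frac{cW}{b^3\log b}\Big),$$
where $c$ and $C$ are absolute constants.

The bound does not depend on $Q$. The centre wanders back and forth for so long that it exterminates an opinion it would need in order to go on.

Let $h$ be the opinion of the centre and $\ell_k$ the number of leaves with opinion $k$, with $\ell_k=0$ outside the allowed range. We may shift the labels of the opinions. Only the order of the discussions matters, so we use continuous time. The centre moves to $h\pm1$ at rate $\ell_{h\pm1}$, and at the same rate a leaf moves from $h\pm1$ to $h$.

If the leaves were frozen, the centre would be a random walk on a chain of resistors $1/(\ell_k\ell_{k+1})$, and its resistance to opinion $0$ would be a martingale (Doyle 1984). To allow for the motion of the leaves, put
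$$\rho(\ell)=\frac1{\ell-1},\qquad \sigma(\ell)=\frac1\ell+\frac1{\ell^3},$$
$$G=\sum_{k=0}^{h-2}\rho(\ell_k)\rho(\ell_{k+1})+\rho(\ell_{h-1})\sigma(\ell_h)\quad\text{for }h\ge1,$$
and $G=0$ for $h=0$.

**Lemma 2.** There are absolute constants $\lambda>0$ and $\ell_*\ge4$ such that $e^{-\lambda G}$ has nonpositive drift whenever $h\ge1$ and $\ell_0,\dots,\ell_{h+1}\ge\ell_*$.

The proof is in the appendix.

*Proof of Theorem 3.* We first note how the centre can be blocked:

(∗) If $h>j$ and $\ell_j\le\ell_*$, then with probability at least $2^{-\ell_*}$ the centre never reaches $j$.

Indeed, opinion $j$ gains no leaves until the centre reaches it. Each discussion with one of its leaves either removes that leaf or lets the centre in, according to a fair coin.

Let $M=\lceil Kb^2\log b\rceil$, with a large constant $K$. Start from any state before $\zeta$ with $h=2M+1$, and let $A$ be the event that the centre reaches $0$ before $\zeta$. We show that
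$$P(A)\le1-c/b. \tag{5}$$
By (∗) we may assume that $\ell_0,\dots,\ell_{2M}\ge\ell_*$ at the start. We follow the process until the centre reaches $0$ or until $\zeta$.

Call a discussion *thin* if its leaf holds an opinion $j\in[0,2M]$ with $\ell_j\le\ell_*$. Call a thin discussion *critical* if either $h=j+1$, or $h=j-1$ and $\ell_{j+1}\ge1$.

At the first critical discussion, before its coin is tossed, $A$ fails with conditional probability at least $2^{-\ell_*}/(8b)$. For $h=j+1$ this is (∗). For $h=j-1$ the centre moves to $j$ with probability $1/2$. The next discussion then moves it to $j+1$ with probability
$$\frac{\ell_{j+1}}{2(\ell_{j-1}+\ell_{j+1})}\ge\frac1{4b},$$
after which (∗) applies. It is therefore enough to show that $A$ occurs without a critical discussion with probability at most $1/2$.

Suppose there is no critical discussion. At a thin discussion with a leaf at $j$, opinion $j+1$ is then extinct. If $j+1\le2M$, its last leaves were lost in thin discussions, so $j+2$ is extinct too, and so on. Hence one of two things happens.

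*All opinions from $M+1$ to $2M$ die out.* This needs at least $M$ discussions across the two ends of that interval. By Lemma 1(b) and Markov's inequality, the probability is at most $2b^2/M$.

*The numbers $\ell_0,\dots,\ell_M$ stay at least $\ell_*$.* To reach $0$, the centre must step from $M$ to $M-1$ and then descend without returning to $M$. By Lemma 1(b), the expected number of such steps is at most $b^2$. After each of them $G\ge(M-2)/b^2$. By Lemma 2 and optional stopping, the descent to $G=0$ then succeeds with probability at most $e^{-\lambda(M-2)/b^2}$.

For large $K$ and all $b\ge2$,
$$2b^2/M+b^2e^{-\lambda(M-2)/b^2}\le1/2,$$
which proves (5).

A descent by $W$ units crosses $\lfloor W/(2M+1)\rfloor$ such blocks in succession. Applying (5) to each block, by the strong Markov property, gives the stated bound. Ascents are symmetric. ∎

## 4 Scale-free networks

We use the construction in the program of (Stauffer 2004), with $N$ now counting all agents. Each of the first $m$ agents has a link to each of them, including itself. Every later agent makes $m$ independent choices among the earlier ones. The probability of choosing $j$ is proportional to its weight $w_j$, which is $m$ plus the number of times $j$ has been chosen so far. Repeated choices give multiple links.

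The direction of a link only says who selects it, since both ends can change opinion. Picking a random agent and then one of its $m$ links is therefore random updating. In this section constants may depend on $m$.

**Theorem 4.** Fix $m\ge1$ and $\varepsilon>0$, use random updating, and let $Q\ge N^{7/16+\varepsilon}$. As $N\to\infty$, the total variation distance between the distribution of $S_0-S$ and the Poisson distribution with mean
$$\mu=\frac{2mN}{Q}\,e^{-N/Q}$$
tends to zero. If also $Q\le N/\log^2N$, then $S=Q$ with high probability.

So throughout this range $S$ is known up to a bounded random correction with a known distribution. The mean $\mu$ never exceeds $2m/e$, about $2.2$ for $m=3$.

Let $d_v$ be the number of different neighbours of agent $v$. The appendix proves the following.

**Lemma 3.** With high probability:

- the largest degree satisfies $\Delta\le\sqrt N\log N$;
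- the sum $Y=\sum d_ud_v$ over linked pairs satisfies $Y\le N\log^3N$;
- there are at most $\log^4N$ triangles and at most $\log^4N$ multiply linked pairs.

Fix a network with these properties. It has $E=(1+o(1))mN$ linked pairs.

*Proof of Theorem 4 for $Q\le N/\log^2N$.* Here $\mu\to0$, so it suffices to show that $S=Q$ with high probability. Put
$$a_v=\max(1,d_v/Q),\qquad W_v=\lceil a_v^3\log^{12}N\rceil,\qquad W=\max_vW_v.$$
Call $v$ a *hub* if $d_v>Q$. All other agents have $W_v=\Lambda=\lceil\log^{12}N\rceil$. Up to logarithmic factors, $W/Q$ is at most $N^{-1/4}$.

**Step 1: the initial state splits into stars.** With high probability, the initial state contains none of the following:

(i) a multiply linked pair whose opinions differ by at most $4W$;

(ii) a triangle, or a path of three links, in which every link has an opinion difference of at most $4\Lambda$;

(iii) a path $v,u,w$ starting at a hub $v$, in which both links have an opinion difference of at most $4W_v$.

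The expected number of type (i) is at most $(9W/Q)\log^4N$. There are at most $Y$ paths of three links, so the expected number of type (ii) is at most $(9\Lambda/Q)^2\log^4N+(9\Lambda/Q)^3Y$. Both bounds tend to zero.

For a hub, $W_v^2\le C\Lambda^2(\Delta/Q)^5d_v/Q$. The expected number of type (iii) is thus at most
$$\sum_{v\ \rm hub}\ \sum_{u\ \text{linked to}\ v}d_u\,(9W_v/Q)^2\le\frac{C\Lambda^2\Delta^5Y}{Q^8}\le\frac{CN^{7/2}\log^{32}N}{Q^8}\to0.$$
This is where the exponent $7/16$ enters.

Call a link $uv$ *close* if its initial opinion difference is at most $4\max(W_u,W_v)$. Consider a connected component of the close links. If it contains a hub, take one with the largest $W_v$. By (iii), the component is a star centred at that hub. If it contains no hub, it is a star by (ii). An agent without close links is a star with no leaves. By (i), all links in these stars are single.

**Step 2: no centre travels far.** Let each star evolve on its own, using the same selections and coins as the full system. Put $b_v=\lceil a_v\log^3N\rceil$ and $r=\lceil3\log N\rceil$.

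The initial $T_r$ of a star with centre $v$ is at most the $T_r$ of $v$ together with all its neighbours. By Lemma 1(c), the latter has mean at most $Q[r(r+2a_v)]^r$. So the probability that $v$ is a centre, and that some opinion in its star ever has more than $b_v$ holders, is at most
$$Q\,[r(r+2a_v)/b_v]^r\le Qe^{-r}\le N^{-2}$$
for large $N$.

Since $W_v/(b_v^3\log b_v)\ge c\log^2N$, Theorem 3 and a union bound show that, with high probability, every centre $v$ stays within $W_v-1$ of its initial opinion. A leaf only ever adopts an adjacent opinion held by its centre. Hence all members of that star stay within $2W_v-1$ of their initial opinions.

**Step 3: the stars never interact.** Suppose that a link $uw$ which is not close becomes active in these separate evolutions. Let $v$ be the centre of the star of $u$. We may assume that $W_v$ is at least the corresponding number for the star of $w$. By Step 2, the initial opinions of $u$ and $w$ then differ by less than $4W_v$.

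If $W_u=W_v$, the link is close, a contradiction. Otherwise $v$ is a hub different from $u$ and $w$, and $v,u,w$ is a path of type (iii), again a contradiction.

By induction on the steps, the full system coincides with the separate evolutions. In particular, no agent ever moves by $2W$ or more.

**Step 4: every opinion keeps a holder.** At least $N/2$ agents have degree at most $4m$. Among them, choose a set $I$ of at least $N/(8m+2)$ agents, no two of them linked.

Fix an opinion $k$ and reveal the initial opinions outside $I$. Add up the degrees of those agents outside $I$ whose opinion is within $2W$ of $k$. This sum has independent terms and mean $O(NW/Q)=o(N)$. By Hoeffding's inequality, it exceeds $|I|/2$ with probability at most
$$\exp\Big(-cN^2\Big/\sum_ud_u^2\Big)\le e^{-cN/\Delta}.$$
Otherwise at least $|I|/2$ agents of $I$ have no neighbour starting within $2W$ of $k$. The probability that none of them starts with opinion $k$ is at most $(1-1/Q)^{|I|/2}\le e^{-c\log^2N}$.

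On the event of Step 3, such an agent keeps opinion $k$ forever. A union bound over $k$ gives $S=Q$ with high probability. ∎

*Proof of Theorem 4 for $Q>N/\log^2N$.* The expected number of two-link paths with both initial differences at most $3$ is $O(N\Delta/Q^2)\to0$. The expected number of ways in which two disjoint active pairs share an opinion is $O(N^2/Q^3)\to0$. Assume that neither occurs.

Each initially active pair then has one discussion, after which its members agree. Nothing else happens, because all other links at these agents start with a difference of at least $4$ and keep one of at least $2$.

Toss one coin in advance for each linked pair. Then $S_0-S$ equals the number $V$ of initially active pairs whose loser was the only holder of its opinion. We compute the factorial moments of $V$, without conditioning on the two events above.

For fixed $r$, the probability that $r$ given disjoint pairs all count in $V$ is
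$$(2/Q)^r(1-r/Q)^{N-2r}\,(1+O(1/Q)).$$
There are $(1+o(1))(mN)^r$ ordered choices of such pairs, and together they contribute $(1+o(1))\mu^r$.

If the pairs overlap, they form connected groups, at least one of which has $j\ge3$ agents. Such a group can be chosen in $O(N\Delta^{j-2})$ ways, and its pairs are all active with probability at most $(2/Q)^{j-1}$. It therefore contributes a factor $O(N\Delta/Q^2)$, while every other group contributes $O(\log^2N)$. The total tends to zero.

The $r$th factorial moment of $V$ is thus $\mu^r+o(1)$. Since $\mu$ is bounded, the method of moments, applied along subsequences on which $\mu$ converges, proves the claim. ∎

## 5 Conclusions

The scaling function of the discretized Deffuant model is $f(x)=1-e^{-1/x}$. It applies exactly when the linked pairs are a vanishing fraction of all pairs. On BA networks the result is much more precise: for $Q\ge N^{7/16+\varepsilon}$, the whole effect of the discussions on $S$ is the loss of a Poisson number of opinions. This remains true where hubs have neighbours of every opinion, because each hub cuts off its own way through opinion space.

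For smaller $Q$ we have proved the law only within a factor of three. We have not shown that $S/Q\to1$ on BA networks when $Q$ grows arbitrarily slowly, and the exponent $7/16$ is not claimed to be optimal. Noise, several layers and confidence intervals longer than one unit are not treated.

## 6 Appendix

**Proof of Lemma 2.** Write $p=\ell_{h-1}$, $q=\ell_h$ and $s=\ell_{h+1}$. Put $\omega=\rho(\ell_{h-2})$, with $\omega=0$ if $h=1$. The four possible moves change $G$ as follows.

| Move | Rate | Change of $G$ |
|---|---|---|
| centre to $h+1$ | $s$ | $D_1=\rho(p)[\rho(q)-\sigma(q)]+\rho(q)\sigma(s)$ |
| leaf from $h+1$ | $s$ | $D_2=\rho(p)[\sigma(q+1)-\sigma(q)]$ |
| centre to $h-1$ | $p$ | $D_3=\omega[\sigma(p)-\rho(p)]-\rho(p)\sigma(q)$ |
| leaf from $h-1$ | $p$ | $D_4=\omega[\rho(p-1)-\rho(p)]+\rho(p-1)\sigma(q+1)-\rho(p)\sigma(q)$ |

Expanding in inverse powers gives
$$\alpha(q):=\rho(q)+\sigma(q+1)-2\sigma(q)=q^{-3}+O(q^{-4}),$$
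$$\gamma(p):=\sigma(p)+\rho(p-1)-2\rho(p)=3p^{-3}+O(p^{-4}).$$
Now use $s\sigma(s)=1+s^{-2}$, $p\rho(p)=1+1/(p-1)$ and $p\rho(p-1)=1+2/(p-2)$. The drift $D=s(D_1+D_2)+p(D_3+D_4)$ is exactly
$$D=[1+s\rho(p)]\alpha(q)+\frac{\rho(q)}{s^2}+p\,\omega\,\gamma(p)+\frac{2\sigma(q+1)}{(p-1)(p-2)}-\frac{2[\sigma(q)-\sigma(q+1)]}{p-1}.$$
Up to a factor $1+O(1/\ell_*)$ in each term, uniformly in $p,q,s\ge\ell_*$, this is
$$\frac1{q^3}+\frac{s}{pq^3}+\frac1{s^2q}+\frac{3\omega}{p^2}+\frac2{p^2q}-\frac2{pq^2}.$$
The only negative term satisfies
$$\frac2{pq^2}\le\frac1{\sqrt2}\Big(\frac1{q^3}+\frac2{p^2q}\Big).$$
For large $\ell_*$ we therefore have $D\ge B/5$, where
$$B=\frac1{q^3}+\frac{s}{pq^3}+\frac1{s^2q}+\frac{\omega}{p^2}+\frac1{p^2q}.$$

The jumps satisfy
$$|D_1|,|D_2|\le C\Big(\frac1{pq^2}+\frac1{qs}\Big),\qquad |D_3|,|D_4|\le C\Big(\frac\omega{p^2}+\frac1{pq}\Big).$$
Using $\omega\le1$ and the inequality of the arithmetic and geometric means,
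$$s(D_1^2+D_2^2)+p(D_3^2+D_4^2)\le C\Big(\frac{s}{p^2q^4}+\frac1{q^2s}+\frac{\omega^2}{p^3}+\frac1{pq^2}\Big)\le C'B.$$
The jumps are bounded, and $e^{-y}\le1-y+y^2$ for $|y|\le1$. For small $\lambda$, the drift of $e^{-\lambda G}$ is thus at most $e^{-\lambda G}(-\lambda/5+C'\lambda^2)B\le0$. ∎

**Proof of Lemma 3.** We use the standard method of rising factorials (Móri 2005). Let $w_j(t)$ be the weight of $j$ when $t$ agents are present. The total weight is $L_t=m(2t-m)$, and $d_j\le w_j(N)$.

Each of the $m$ choices of agent $t+1$ multiplies the conditional mean of $w_j(w_j+1)\cdots(w_j+r-1)$ by at most $1+r/L_t$. Multiplying these factors, for $n\ge t\ge\max(j,m)$ and $r\le3$,
$$\langle w_j(n)^r\mid\text{network at time }t\rangle\le C\,w_j(t)^r\,(n/t)^{r/2}. \tag{6}$$
In particular $\langle w_j(n)^r\rangle\le C(n/j)^{r/2}$. For $r=3$ this gives $\langle\Delta^3\rangle\le CN^{3/2}$. For $r=2$ it gives $\langle X_n\rangle\le Cn\log(n+1)$, where $X_n=\sum_jw_j(n)^2$.

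Let $Y_n$ be the sum of $w_u(n)w_v(n)$ over the linked pairs at time $n$. The pairs among the first $m$ agents contribute $O(n)$ on average.

A later agent $u$ links to $v$ with probability at most $mw_v(u-1)/L_{u-1}$. If it does, then (6) and the Cauchy-Schwarz inequality bound the conditional mean of $w_u(n)w_v(n)$ by $C(n/u)\,w_v(u-1)$. Hence
$$\langle Y_n\rangle\le Cn+C\sum_{m<u\le n}\frac nu\,\frac{\langle X_{u-1}\rangle}{u}\le Cn\log^2(n+1).$$

On average, agent $u$ creates at most $C\langle X_{u-1}\rangle/u^2$ multiply linked pairs and at most $C\langle Y_{u-1}\rangle/u^2$ triangles. The expected totals are $O(\log^2N)$ and $O(\log^3N)$. Markov's inequality now gives all the claims. ∎
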